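\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\RR{\mathbb R}
\newcommand\bfE{\mathbf E}
\newcommand\bfH{\mathbf H}
\newcommand\bfI{\mathbf I}
\newcommand\bfP{\mathbf P}
\newcommand\bD{\boldsymbol D}
\newcommand\bG{\boldsymbol G}
\newcommand\bL{\boldsymbol L}
\newcommand\bS{\boldsymbol S}
\newcommand\bU{\boldsymbol U}
\newcommand\bV{\boldsymbol V}
\newcommand\bW{\boldsymbol W}
\newcommand\bY{\boldsymbol Y}
\newcommand\be{\boldsymbol e}
\newcommand\bv{\boldsymbol v}
\newcommand\bx{\boldsymbol x}
\newcommand\bxi{\boldsymbol\xi}
\newcommand\bvartheta{\boldsymbol\vartheta}
\newcommand\tL{\widetilde{\boldsymbol L}}
\newcommand\tV{\widetilde{\boldsymbol V}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{On proving the error bounds of kinetic Langevin Monte Carlo\\ with a single energy inequality}
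\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalalyan and Riou-Durand bounded the Wasserstein error of the kinetic Langevin Monte Carlo algorithm for smooth and strongly log-concave targets. We give a short proof of their bound, with the same assumptions and the same constants. The algorithm is viewed as a kinetic Langevin diffusion subject to a slightly wrong force. One energy inequality converts the error in the force into a sampling error, and the error in the force is estimated in one line. No local error analysis and no contraction property of the discrete chain are needed. The same inequality contains their mixing rate for the diffusion. It also yields their bound for the second-order algorithm in a stronger form, with no remainder term and no dimension-dependent restriction on the step-size.
\end{abstract}

\section{Introduction}

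Consider the problem of sampling approximately from a density $\pi\propto e^{-f}$ on $\RR^p$, given access to the derivatives of $f$. We assume throughout that $f$ is twice differentiable and that, for some $0<m\le M$,
\begin{equation}\label{hess}
m\bfI_p\preceq\nabla^2f(\bx)\preceq M\bfI_p,\qquad \bx\in\RR^p.
\end{equation}
A common approach is to discretize the kinetic Langevin diffusion
\begin{equation}\label{kinetic}
d\bV_t=-\big(\gamma\bV_t+\nabla f(\bL_t)\big)\,dt+\sqrt{2\gamma}\,d\bW_t,\qquad d\bL_t=\bV_t\,dt,
\end{equation}
where $\gamma>0$ is the friction and $\bW$ is a standard Brownian motion in $\RR^p$. (A general mass parameter can be reduced to this case by a change of time scale.) It is classical that the law $\mathcal N(\mathbf 0_p,\bfI_p)\otimes\pi$ is invariant for $(\bV,\bL)$; see \citep[Proposition 6.1]{Pav}. This is the only property of the diffusion, besides strong existence and uniqueness, that we take from the literature.

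Freezing the gradient in \eqref{kinetic} on time intervals of length $h$ gives the kinetic Langevin Monte Carlo (KLMC) algorithm, first analyzed nonasymptotically by \citet{Cheng}. \citet{DRD} sharpened that analysis. Their central result is a bound on the error of the KLMC in the Wasserstein distance $W_2$. It is accompanied by a mixing rate for \eqref{kinetic} and by a bound for a second-order algorithm, the KLMC2. Both error bounds are proved by introducing a third process, restarted at every step, and splitting the error of each step into a local error and a propagated error. The present note is organized around three questions.
\begin{itemize}\itemsep=1pt
\item[\bf Q1.] How far can the solution of \eqref{kinetic} move when the force $\nabla f$ is perturbed?
\item[\bf Q2.] Does the answer give the error bound for the KLMC directly, with no loss?
\item[\bf Q3.] Does it do the same for the KLMC2?
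\end{itemize}
Section~\ref{sec:mix} answers the first question by an energy inequality, of which the mixing rate is the unperturbed case. Sections~\ref{sec:klmc} and~\ref{sec:klmc2} state the two error bounds, and Sections~\ref{sec:rel} and~\ref{sec:concl} compare our argument with earlier ones. Complete proofs are in Sections~\ref{sec:p1}--\ref{sec:p3}. Our three theorems are numbered as in \citep{DRD}, and none of the results of that paper is used.

We write $|\cdot|$ for the Euclidean norm and $\|\boldsymbol X\|=(\bfE|\boldsymbol X|^2)^{1/2}$ for the $\mathbb L_2$-norm of a random vector.

\section{Mixing rate and stability of the diffusion}\label{sec:mix}

Let $\mu\bfP_t^{\bL}$ be the law of $\bL_t$ when $(\bV_0,\bL_0)\sim\mu$. For a real number $v<\gamma/2$, set
\[
\omega=\frac\gamma2-v,\qquad \beta_v=\frac{(m-v^2)\wedge\big((\gamma-v)^2-M\big)}{\gamma-2v}.
\]

\begin{theorem}\label{th:1}
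Let \eqref{hess} hold, and let $\mu=\mu_1\otimes\mu_2$ and $\mu'=\mu_1\otimes\mu_2'$, where $\mu_1,\mu_2,\mu_2'$ are probability measures on $\RR^p$. For all $\gamma,t>0$ and $v<\gamma/2$,
\[
W_2(\mu\bfP_t^{\bL},\mu'\bfP_t^{\bL})\le\frac{\sqrt{2((\gamma-v)^2+v^2)}}{\gamma-2v}\;e^{-\beta_vt}\,W_2(\mu,\mu').
\]
\end{theorem}

For $v\in[0,\gamma/2[$, this is Theorem 1 of \citet{DRD}. The choice $v=0$ gives the rate $\{m\wedge(\gamma^2-M)\}/\gamma$ and the prefactor $\sqrt2$.\footnote{The first display of their Theorem 1 (arXiv version) has $\sqrt2/\gamma$ in place of $\sqrt2$. This is a misprint: their own derivation gives $\sqrt2$, and letting $t\to0$ rules out any prefactor smaller than one.}

We deduce Theorem~\ref{th:1} from a statement that allows an arbitrary force. Let $\bG$ be an adapted process with piecewise continuous paths, and let $(\tV,\tL)$ satisfy
\begin{equation}\label{forced}
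d\tV_t=-\big(\gamma\tV_t+\bG_t\big)\,dt+\sqrt{2\gamma}\,d\bW_t,\qquad d\tL_t=\tV_t\,dt,
\end{equation}
with the same Brownian motion as in \eqref{kinetic}. The \emph{defect} of this process is
\[
\be_t=\nabla f(\tL_t)-\bG_t .
\]
We measure the gap between the two processes by
\[
R_t=\big(|\bY_t|^2+\omega^2|\bD_t|^2\big)^{1/2},\qquad\text{where}\quad \bD_t=\tL_t-\bL_t,\quad \bY_t=\tV_t-\bV_t+\tfrac\gamma2\bD_t .
\]

\begin{proposition}\label{prop}
Under \eqref{hess}, almost surely, for all $0\le s\le t$,
\[
R_t\le e^{-\beta_v(t-s)}R_s+\int_s^te^{-\beta_v(t-r)}|\be_r|\,dr.
\]
\end{proposition}

The reason is that, in the coordinates $(\bY,\omega\bD)$, the gap undergoes a uniform damping at rate $\gamma/2$, a rotation, and a perturbation. The rotation preserves $R$, and the Cauchy--Schwarz inequality handles the perturbation.

\section{Error bound for the KLMC}\label{sec:klmc}

Let $\psi_0(t)=e^{-\gamma t}$ and $\psi_{j+1}(t)=\int_0^t\psi_j(s)\,ds$. For a step-size $h>0$ and a continuous function $g$, define the Gaussian vector $\bxi_k[g]=\sqrt{2\gamma}\int_0^hg(h-s)\,d\bW_{kh+s}$. The KLMC is the recursion
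\begin{equation}\label{KLMC}
\begin{aligned}
\bv_{k+1}&=\psi_0(h)\bv_k-\psi_1(h)\nabla f(\bvartheta_k)+\bxi_k[\psi_0],\\
\bvartheta_{k+1}&=\bvartheta_k+\psi_1(h)\bv_k-\psi_2(h)\nabla f(\bvartheta_k)+\bxi_k[\psi_1],
\end{aligned}
\end{equation}
with $(\bv_0,\bvartheta_0)$ independent of $\bW$. The following is the main result of \citet[Theorem~2]{DRD}.

\begin{theorem}\label{th:2}
Let \eqref{hess} hold, $\gamma\ge\sqrt{m+M}$ and $h\le m/(4\gamma M)$. If $(\bv_0,\bvartheta_0)\sim\mathcal N(\mathbf 0_p,\bfI_p)\otimes\nu_0$, then the law $\nu_k$ of the KLMC iterate $\bvartheta_k$ satisfies, for all $k\ge0$,
\[
W_2(\nu_k,\pi)\le\sqrt2\Big(1-\frac{0.75\,mh}{\gamma}\Big)^kW_2(\nu_0,\pi)+\frac{Mh\sqrt{2p}}{m}.
\]
\end{theorem}

The defect of the KLMC is the change of the gradient since the last grid point, so it is controlled by the velocity of the algorithm. That velocity is close to the stationary one, which is standard Gaussian, and Proposition~\ref{prop} controls the difference by the defect itself. The integrated defect therefore satisfies a linear inequality in which it appears on both sides. Solving this inequality is the whole discretization analysis.

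\section{Error bound for the second-order KLMC}\label{sec:klmc2}

Let $\varphi_{j+1}=\psi_0*\psi_j$, where $(g_1*g_2)(t)=\int_0^tg_1(t-s)g_2(s)\,ds$, and let $\bfH_k=\nabla^2f(\bvartheta_k)$. The KLMC2 of \citet{DRD} is
\begin{equation}\label{KLMC2}
\begin{aligned}
\bv_{k+1}&=\psi_0(h)\bv_k-\psi_1(h)\nabla f(\bvartheta_k)+\bxi_k[\psi_0]-\bfH_k\big(\varphi_2(h)\bv_k+\bxi_k[\varphi_2]\big),\\
\bvartheta_{k+1}&=\bvartheta_k+\psi_1(h)\bv_k-\psi_2(h)\nabla f(\bvartheta_k)+\bxi_k[\psi_1]-\bfH_k\big(\varphi_3(h)\bv_k+\bxi_k[\varphi_3]\big).
\end{aligned}
\end{equation}

\begin{theorem}\label{th:3}
In addition to the assumptions of Theorem~\ref{th:2}, let $\nabla^2f$ be $M_2$-Lipschitz for the spectral norm. Then the law $\nu_k$ of the KLMC2 iterate $\bvartheta_k$ satisfies, for all $k\ge0$,
\[
W_2(\nu_k,\pi)\le\sqrt2\Big(1-\frac{mh}{2\gamma}\Big)^kW_2(\nu_0,\pi)+\frac{h^2\big(M_2(p+1)+M\sqrt{Mp}\big)}{\sqrt2\,m}.
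\]
\end{theorem}

Theorem 3 of \citet{DRD} requires $h\le \frac{m}{5\gamma M}\wedge\frac{m}{4\sqrt{5p}\,M_2}$ and gives the bound
\[
\sqrt2\Big(1-\frac{mh}{4\gamma}\Big)^kW_2(\nu_0,\pi)+\frac{2h^2M_2p}{m}+\frac{h^2M\sqrt{2Mp}}{m}+\frac{8M}{m}\,he^{-p/2}.
\]
Theorem~\ref{th:3} implies it term by term, and shows that the last term and the second restriction on $h$ can be dropped. Both of them come from comparing the Hessians at the exact and at the approximate positions. The defect involves only the latter Hessian, so we never make this comparison.

\section{Related work}\label{sec:rel}

Several of our ingredients are borrowed. Synchronous coupling in a quadratic norm that mixes position and velocity was used by \citet{BGM} and \citet{Cheng}, and the latter paper also has the continuous-time interpolation of the KLMC. Up to a factor of two, $R^2$ is the quadratic form of \citet{DRD}, written in other coordinates, and our proof of Theorem~\ref{th:2} ends with the same scalar recursion as theirs. For $\be=0$, Proposition~\ref{prop} is their contraction estimate. It is stated here for negative $v$ as well, which recovers contraction in the whole range $\gamma>\sqrt M-\sqrt m$ found by \citet{Mon}.

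Bounding the error of an approximate solution by its defect is the classical ``fundamental lemma'' for ordinary differential equations \citep[Section I.10]{HNW}. In sampling, the force error along the interpolated algorithm is the usual error term in relative entropy arguments \citep{VW,Ma}. Our contribution is the observation that, in $W_2$, this defect bounds itself through the stationary velocity. This replaces the local error analysis for both algorithms and costs nothing in the constants.

Later Wasserstein analyses of the KLMC take other routes. \citet{SZ}, \citet{LPW} and \citet{Kim} establish contraction of the discrete chain by studying the eigenvalues or the positivity of parameter-dependent matrices. An error bound then needs a separate estimate of the bias. \citet{Yu} assume a larger friction and use a summation by parts involving the values of $f$. These works allow larger step-sizes in some regimes, and we do not recover those extensions. We are not aware of an earlier proof of Theorem~\ref{th:2} along the present lines, or of an earlier statement of Theorem~\ref{th:3}.

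\section{Conclusion}\label{sec:concl}

The answer to the first question is Proposition~\ref{prop}, and the answer to the other two is affirmative. For the mixing rate the simplification is modest, since the original proof is already short. For the two error bounds, the table lists what is needed beyond the continuous-time estimate.

\begin{center}\small
\begin{tabular}{l|p{7.4cm}|p{4.4cm}}
\toprule
 & \citet{DRD} & This note\\
\midrule
KLMC & a restarted diffusion, a moment lemma for it, local errors in velocity and in position, and their transfer to the twisted norm & a one-line bound on the defect\\
\midrule
KLMC2 & an auxiliary discretized process and three propositions, involving local errors, spectral norms of $2p\times2p$ matrices and a $\chi^2$ tail bound & a three-term bound on the defect\\
\bottomrule
\end{tabular}
\end{center}

\section{Proof of the stability estimate and of the mixing rate}\label{sec:p1}

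\begin{proof}[Proof of Proposition~\ref{prop}]
Let $c=\gamma^2/4+\omega^2$ and $F(\bx)=c\bx-\nabla f(\bx)$. By \eqref{hess} and the mean value inequality, $F$ is Lipschitz with constant $\ell=(c-m)\vee(M-c)$. When \eqref{kinetic} is subtracted from \eqref{forced}, the noise cancels. Hence $\bD$ and $\bY$ are absolutely continuous, and
\[
\dot\bD=-\tfrac\gamma2\bD+\bY,\qquad \dot\bY=-\tfrac\gamma2\bY-\omega^2\bD+F(\tL)-F(\bL)+\be .
\]
Using $2\omega|\bY||\bD|\le R^2$ and $|\bY|\le R$, we get, for almost every time,
\[
R\dot R=-\frac\gamma2R^2+\bY^\top\big(F(\tL)-F(\bL)+\be\big)\le-\frac{\gamma\omega-\ell}{2\omega}\,R^2+R\,|\be| .
\]
Since $c-\gamma\omega=v^2$ and $c+\gamma\omega=(\gamma-v)^2$, the last fraction equals $\beta_v$. Thus $\dot R\le-\beta_vR+|\be|$ almost everywhere. (This includes the zeros of $R$, where $\dot R=0$ whenever it exists.) Gronwall's inequality completes the proof.
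\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $(\bL_0,\tL_0)$ be an optimal coupling of $\mu_2$ and $\mu_2'$, and let $\bV_0=\tV_0\sim\mu_1$ be independent of it, all these variables being independent of $\bW$. Let both processes solve \eqref{kinetic}, so that $\be=0$. Then
\[
\omega|\bD_t|\le R_t\le e^{-\beta_vt}R_0=\sqrt c\,e^{-\beta_vt}|\bD_0|.
\]
Take $\mathbb L_2$-norms, and use $\|\bD_0\|=W_2(\mu_2,\mu_2')\le W_2(\mu,\mu')$ and $2c=(\gamma-v)^2+v^2$.
\end{proof}

\section{Proof of the error bound for the KLMC}\label{sec:p2}

\subsection{The coupling}\label{ssec:coupling}

We may assume that $W_2(\nu_0,\pi)<\infty$. Let $(\bL_0,\tL_0)$ be an optimal coupling of $\pi$ and $\nu_0$, and let $\bV_0=\tV_0\sim\mathcal N(\mathbf 0_p,\bfI_p)$ be independent of it, all these variables being independent of $\bW$. The solution of \eqref{kinetic} is then stationary, so $\bL_t\sim\pi$ and $\|\bV_t\|=\sqrt p$ for every $t$.

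For $\tau=kh$ and $t\in[0,h]$, variation of constants in \eqref{forced} gives
\begin{equation}\label{voc}
\begin{aligned}
\tV_{\tau+t}&=\psi_0(t)\tV_\tau+\int_0^t\psi_0(t-s)\big(\sqrt{2\gamma}\,d\bW_{\tau+s}-\bG_{\tau+s}\,ds\big),\\
\tL_{\tau+t}&=\tL_\tau+\psi_1(t)\tV_\tau+\int_0^t\psi_1(t-s)\big(\sqrt{2\gamma}\,d\bW_{\tau+s}-\bG_{\tau+s}\,ds\big).
\end{aligned}
\end{equation}
We choose $\bG_{\tau+t}=\nabla f(\tL_\tau)$ for $0\le t<h$. Then \eqref{voc} at $t=h$ is the recursion \eqref{KLMC}, so $\tL_{kh}\sim\nu_k$.

We apply Proposition~\ref{prop} with $v=0$, for which $\omega=\gamma/2$ and $\beta_0=m/\gamma$. Define
\[
\theta=\frac{mh}{\gamma},\qquad A_k=\sqrt2\,\|R_{kh}\|,\qquad J_k=\sqrt2\int_0^h\|\be_{kh+t}\|\,dt .
\]
These quantities are finite, by \eqref{voc}, the linear growth of $\nabla f$ and induction on $k$. From the definition of $R$,
\begin{equation}\label{ends}
A_0=\gamma W_2(\nu_0,\pi),\qquad W_2(\nu_k,\pi)\le\|\bD_{kh}\|\le\sqrt2\,A_k/\gamma,
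\end{equation}
and $|\tV-\bV|\le|\bY|+\omega|\bD|\le\sqrt2\,R$. Proposition~\ref{prop} and Minkowski's inequality therefore yield
\begin{equation}\label{step}
A_{k+1}\le e^{-\theta}A_k+J_k,\qquad \|\tV_{kh+t}-\bV_{kh+t}\|\le A_k+J_k\quad\text{for } t\in[0,h].
\end{equation}
Finally, the conditions $h\le m/(4\gamma M)$ and $\gamma^2\ge m+M\ge 2m$ imply
\begin{equation}\label{num}
Mh^2\le\frac\theta4\le\frac1{32},\qquad e^{-\theta}\le1-\theta+\frac{\theta^2}2\le1-\frac{15\theta}{16}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:2}}

For $\tau=kh$ and $0\le t<h$, the second inequality in \eqref{step} gives
\[
\|\be_{\tau+t}\|\le M\|\tL_{\tau+t}-\tL_\tau\|\le M\int_0^t\|\tV_{\tau+s}\|\,ds\le Mt\,(\sqrt p+A_k+J_k).
\]
Integrating in $t$, we get $\sqrt2\,J_k\le Mh^2(\sqrt p+A_k+J_k)$. Since $\sqrt2-\frac1{32}\ge\frac43$, it follows that $J_k\le\frac34Mh^2(\sqrt p+A_k)$. Then, by \eqref{step} and \eqref{num},
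\[
A_{k+1}\le\Big(1-\frac{15\theta}{16}+\frac{3\theta}{16}\Big)A_k+\frac34Mh^2\sqrt p=\Big(1-\frac{3\theta}4\Big)A_k+\frac{3\theta}4\cdot\frac{\gamma Mh\sqrt p}{m}.
\]
Hence $A_k\le(1-3\theta/4)^kA_0+\gamma Mh\sqrt p/m$, and \eqref{ends} gives the theorem. \qed

\section{Proof of the error bound for the second-order KLMC}\label{sec:p3}

\subsection{The force of the KLMC2}

We keep the coupling of Section~\ref{ssec:coupling} and change only the force. For $\tau=kh$ and $0\le t<h$, let $\bfH_k=\nabla^2f(\tL_\tau)$ and
\[
\bG_{\tau+t}=\nabla f(\tL_\tau)+\bfH_k\bU_t,\qquad \bU_t=\psi_1(t)\tV_\tau+\sqrt{2\gamma}\int_0^t\psi_1(t-s)\,d\bW_{\tau+s}.
\]
We have $\psi_0*\psi_1=\varphi_2$ and $\psi_1*\psi_1=\psi_0*1*\psi_1=\varphi_3$. By the stochastic Fubini theorem,
\[
\int_0^h\psi_i(h-s)\,\bU_s\,ds=\varphi_{i+2}(h)\tV_\tau+\bxi_k[\varphi_{i+2}],\qquad i=0,1.
\]
Thus \eqref{voc} at $t=h$ is now the recursion \eqref{KLMC2}. Since $\bfH_k$ is bounded, $A_k$ and $J_k$ are again finite, and \eqref{ends}--\eqref{num} hold as before.

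\subsection{Proof of Theorem~\ref{th:3}}

Let $\bS_t=\bL_{\tau+t}-\bL_\tau=\int_0^t\bV_{\tau+s}\,ds$ be the displacement of the stationary process. We split the defect as
\begin{align*}
\be_{\tau+t}={}&\big\{\nabla f(\tL_{\tau+t})-\nabla f(\tL_\tau+\bS_t)\big\}\\
&+\big\{\nabla f(\tL_\tau+\bS_t)-\nabla f(\tL_\tau)-\bfH_k\bS_t\big\}+\bfH_k(\bS_t-\bU_t),
\end{align*}
and bound the $\mathbb L_2$-norms of the three terms in turn.
\begin{itemize}
\item Since $\tL_{\tau+t}-\tL_\tau-\bS_t=\int_0^t(\tV_{\tau+s}-\bV_{\tau+s})\,ds$, the first norm is at most $Mt(A_k+J_k)$ by \eqref{step}.

\item By Taylor's formula, Minkowski's inequality in $\mathbb L_4$ and stationarity, the second norm is at most
\[
\tfrac12M_2\big(\bfE|\bS_t|^4\big)^{1/2}\le\tfrac12M_2t^2\big(\bfE|\bV_0|^4\big)^{1/2}=\tfrac12M_2t^2\sqrt{p^2+2p}\le\tfrac12M_2t^2(p+1).
\]

\item Formula \eqref{voc}, applied to $(\bV,\bL)$ with the force $\nabla f(\bL)$, gives
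\[
\bS_t-\bU_t=\psi_1(t)(\bV_\tau-\tV_\tau)-\int_0^t\psi_1(t-s)\nabla f(\bL_{\tau+s})\,ds .
\]
Here $0\le\psi_1(t)\le t$. Moreover, as in \citep[Lemma 2]{Dal}, integration by parts gives $\int|\nabla f|^2\,d\pi=\int\operatorname{tr}(\nabla^2f)\,d\pi\le Mp$; there is no boundary term because $\nabla f$ grows at most linearly and $\pi$ has Gaussian decay. The third norm is therefore at most $MtA_k+\frac12Mt^2\sqrt{Mp}$.
\end{itemize}
With $B=M_2(p+1)+M\sqrt{Mp}$, we have shown that $\|\be_{\tau+t}\|\le2Mt(A_k+J_k)+Bt^2/2$. Integrating in $t$, we get $J_k/\sqrt2\le Mh^2(A_k+J_k)+Bh^3/6$. Since $\frac1{\sqrt2}-\frac1{32}\ge\frac23$, it follows that $J_k\le\frac32Mh^2A_k+\frac14Bh^3$. Then, by \eqref{step} and \eqref{num},
\[
A_{k+1}\le\Big(1-\frac{15\theta}{16}+\frac{3\theta}{8}\Big)A_k+\frac{Bh^3}4\le\Big(1-\frac\theta2\Big)A_k+\frac\theta2\cdot\frac{\gamma Bh^2}{2m}.
\]
Hence $A_k\le(1-\theta/2)^kA_0+\gamma Bh^2/(2m)$, and \eqref{ends} gives the theorem. \qed

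\end{document}
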